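\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}
\newtheorem*{remarks}{\sc Remarks}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Necessary conditions on the singular drift of a Feller generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two converse theorems for the diffusion operator $-\Delta+b\cdot\nabla$ in $\R^d$, $d\geq 3$. The first concerns the magnitude of singularities. For every majorant of the drift, the condition that it be form-bounded with bound $4$ is, up to the endpoint, necessary and sufficient for a short-time estimate that is uniform in the number of particles.

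The second concerns the order of singularities. Consider any scaling-invariant condition on $|b|$ that is stable under dilute superposition. All small drifts satisfying it have weak solutions if and only if it implies that $\nabla(-\Delta)^{-1}$ maps $L^1$ to weak $L^1(|b|dx)$. For $d\geq 4$ the same criterion decides whether they generate Feller semigroups. The proof builds traps by iterated homogenization.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{1.~}Let $b:\R^d\to\R^d$, $d\geq 3$, be a locally unbounded vector field. We study the operator $-\Delta+b\cdot\nabla$ and the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
X_t=x-\int_0^t b(X_s)ds+\sqrt2B_t .
\end{equation}
As usual, a weak solution on $[0,T]$ is required to satisfy $\int_0^T|b(X_s)|ds<\infty$ a.s.

\begin{definition}
A function or a vector field $b$ is form-bounded with bound $\delta$, written $b\in\mathbf F_\delta$, if there is $c(\delta)<\infty$ such that
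\begin{equation}
\label{fbd}
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c(\delta)\|\varphi\|_2^2\quad\text{for all }\varphi\in C_c^\infty .
\end{equation}
\end{definition}

Kinzebulatov and Sem\"enov \cite{KS3}, continuing \cite{KoS,KS2}, proved that every $b\in\mathbf F_\delta$ with $\delta<4$ generates a Feller semigroup. Their starting point is the problem of finding the weakest hypotheses on $b$ under which this is so. They divide it into two parts: how large the singularities can be (magnitude), and what kind of singularities can occur (order).

There is a long list of sufficient conditions. Besides $\mathbf F_\delta$, it includes the Kato class \cite{BC}, the Morrey classes $M_q$ with $q>1$ \cite{K2}, and the weakly form-bounded drifts \cite{Se,K1,KS1}. The last class contains the others, and in \cite{KY} it is listed as the largest available class of spatial singularities. The standard result in the opposite direction is the counterexample given by the Hardy drift $\beta x|x|^{-2}$ with large $\beta$, see \cite{BFGM}. It shows that the constant $4$ is asymptotically optimal in high dimensions for the class $\mathbf F_\delta$ as a whole. It says nothing about any other singularity, and it does not show that any of these classes is the right one. The purpose of this paper is to prove necessary conditions for both parts of the problem.

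\medskip

\textbf{2.~}We begin with the magnitude. Condition \eqref{fbd} involves only $|b|$, and it passes to a system of $N$ independent copies with the same $\delta$. This is what makes it useful for particle systems \cite{K3,KV}. Any hypothesis with these two properties that admits a drift of size $V$ must also admit all drifts on $\R^{dN}$ with
\begin{equation}
\label{dom}
|b(x_1,\dots,x_N)|^2\leq V(x_1)^2+\dots+V(x_N)^2 .
\end{equation}
We show that for these drifts the form-bound $4$ is the exact threshold, whatever $V$ is.

\medskip

\textbf{3.~}In a fixed dimension form-boundedness is not necessary, and the question is how far one can go. Put $\cR:=\nabla(-\Delta)^{-1}$. The Kato condition says, up to a constant, that $\cR$ is bounded from $L^1(dx)$ to $L^1(|b|dx)$. The answer is obtained by passing to weak type.

\begin{definition}
The \emph{weak Kato norm} $[V]$ of a measurable function $V\geq0$ is the smallest constant such that
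$$
\int_{\{|\cR f|>1\}}V\,dx\leq[V]\,\|f\|_1\quad\text{for all }f\in L^1 .
$$
For a vector field we put $[b]:=[\,|b|\,]$.
\end{definition}

In short, the results are the following.

\begin{theorem*}
Let $d\geq3$.

\smallskip

Theorem \ref{thm1}: If $V\in\mathbf F_\delta$ with $\delta<4$, then the diffusions with drifts \eqref{dom} satisfy $\E_x|X_t-x|^2\leq CNt$ for $t\leq1$, with $C$ independent of $N$, $b$ and $x$. If $V\notin\mathbf F_4$, then $N^{-1}\E_x|X_t-x|^2$ is unbounded over these drifts for every $t>0$.

\smallskip

Theorem \ref{thm2}: Let $\|\cdot\|$ be a monotone scaling-invariant norm that is stable under dilute superposition. Equation \eqref{sde} is solvable for all integrable drifts with small $\|b\|$ if and only if $[\,\cdot\,]\leq C\|\cdot\|$. If $d\geq4$, the same inequality is necessary and sufficient for these drifts to generate Feller semigroups.
\end{theorem*}

The main point of Theorem \ref{thm2} is that the hypothesis of its necessity part is qualitative. We assume no estimate and no convergence of a perturbation series, only that a solution, or a Feller semigroup, exists. The sufficiency part is a perturbation argument along the lines of \cite{K1,K2}, and we place it in the appendix.

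\medskip

\textbf{4.~}Let us explain where the two theorems come from. A probability density $p$ is stationary for the drift $-\nabla\log p$, whose mean square is $4\|\nabla\sqrt p\|_2^2$. By the law of large numbers, for large $N$ condition \eqref{dom} allows us to hold the particles in the state $p$ as soon as $\int V^2p>4\|\nabla\sqrt p\|_2^2$. The excess can then be spent on moving other particles. This use of tensorization is in the spirit of Gozlan's characterization of dimension-free concentration \cite{Go}. The positive half of Theorem \ref{thm1} is Nash's moment bound \cite{N} with attention to the dimension. The reading of \eqref{fbd} in terms of Fisher information appears in \cite{KV}.

For Theorem \ref{thm2}, let $\rho_b$ be the stationary density of a bounded compactly supported drift $b$, normalized by $\rho_b(\infty)=1$. From far away one sees the flux $\int b\rho_b$, while a norm of $b$ sees the mass $\int|b|$. We show that, when $d\geq4$, every weight with $[V]=1$ dominates a drift whose flux exceeds its mass by a factor $1+\eta$, with $\eta=\eta(d)>0$. Any other drift can be imitated by a dilute cloud of small copies of this one, using less mass, and the step can be repeated. So if $\|\cdot\|$ does not control $[\,\cdot\,]$, then drifts of arbitrarily small norm imitate drifts of arbitrary strength.

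Dilute clouds are classical in homogenization \cite{CM}, and Nadirashvili \cite{Na} used iterated homogenization to disprove uniqueness for equations with measurable diffusion coefficients. The equivalence of weak type $(1,1)$ and $L^2$ bounds for singular integrals with respect to general measures is known \cite{NTV1}. We give a short proof of the case we need, in which the stationary density plays the role of the Davie--{\O}ksendal dual function \cite{DO}. Another way of obtaining weak type bounds from a maximum principle was found in \cite{OSS}.

\subsection*{Notations}
We write $\langle f\rangle:=\int f\,dx$, $\langle f,g\rangle:=\langle fg\rangle$ and $L^p(V):=L^p(Vdx)$. The space of bounded measurable functions with compact support is $L_c^\infty$, and $C_\infty$ is the space of continuous functions vanishing at infinity. A Feller semigroup is a strongly continuous positivity preserving contraction semigroup on $C_\infty$. The open ball is $B_r(x)$, and $B_r:=B_r(0)$.

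The operator $\cR$ is the convolution with the odd kernel $-x/(|S^{d-1}||x|^d)$. For $f\in L^1$ the integral converges absolutely a.e. Each component $\cR_i$ is antisymmetric. For a vector field $g$ we put $\cR\cdot g:=\sum_i\cR_ig_i$.

For a bounded drift, $\Pp_x$ and $\E_x$ refer to the unique law of \eqref{sde}. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$.

\section{Magnitude of singularities}

Let $V:\R^d\to[0,\infty]$ be a Borel function. Denote by $\mathcal D_N(V)$ the set of bounded Borel drifts on $\R^{dN}$ that satisfy \eqref{dom}. Put
$$
M_V(t):=\sup_{N\geq1}\ \sup_{b\in\mathcal D_N(V)}\ \sup_{x\in\R^{dN}}\frac1N\,\E_x|X_t-x|^2 .
$$

\begin{theorem}[1st Main Result]
\label{thm1}
{\rm(\textit{i})} If $V\in\mathbf F_\delta$ with $\delta<4$, then $M_V(t)\leq Ct$ for $0<t\leq1$, where $C$ depends only on $d$, $\delta$ and $c(\delta)$.

\smallskip

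{\rm(\textit{ii})} If $V\notin\mathbf F_4$, then $M_V(t)=\infty$ for every $t>0$. More precisely, given $t,L>0$, for all large even $N$ there are $b\in\mathcal D_N(V)$ and $x\in\R^{dN}$ such that, with probability at least $\frac12$, at least $N/3$ particles satisfy $|X_t^i-x_i|\geq L$.
\end{theorem}

\begin{remarks}
1.~Let $\delta(V)\in[0,\infty]$ be the infimum of the form-bounds of $V$. Then $M_{sV}$ is finite for $s<2/\sqrt{\delta(V)}$ and infinite for $s>2/\sqrt{\delta(V)}$. So the critical coupling is determined for every $V$. We do not decide what happens at the critical coupling itself.

2.~The proof of (\textit{i}) uses only the form-bound of $b$. By Fatou's lemma the estimate passes to the Feller processes of \cite{KS3} with unbounded drifts \eqref{dom}.

3.~If $V$ is not form-bounded, then $M_{sV}=\infty$ for every $s>0$. This applies, for instance, to every $V\notin L^2_{\loc}$ in the Kato class, although for each fixed $N$ the drifts \eqref{dom} are then in the Kato class of $\R^{dN}$. Thus the uniformity in $N$ is essential.
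\end{remarks}

\section{Order of singularities}

We first describe the conditions on the drift that are being compared. Let $W,m\in L_c^\infty$ be non-negative, $W\neq0$. Divide $\R^d$ into cubes $Q$ of side $h$ with centres $x_Q$, and choose orthogonal matrices $O_Q$. A \emph{cloud with grain $W$ and mean density $m$} is the function
\begin{equation}
\label{cloud}
W_h(x):=\sum_Q\frac1{\ell_Q}W\Big(O_Q^{-1}\frac{x-x_Q}{\ell_Q}\Big),\qquad\ell_Q^{d-1}\langle W\rangle=\langle m\one_Q\rangle,
\end{equation}
where the terms with $\ell_Q=0$ are omitted. Each cube contains one critically rescaled copy of $W$, with the mass that $m$ has in that cube. Since $\ell_Q=O(h^{d/(d-1)})$, the grains are much smaller than the distances between them.

\begin{definition}
\label{def_norm}
A \emph{critical norm} is a map $V\mapsto\|V\|\in[0,\infty]$ on non-negative measurable functions with the following properties.

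(N1) It is positively homogeneous, monotone and countably subadditive, and $0<\|V\|<\infty$ for non-zero $V\in L_c^\infty$.

(N2) It is invariant under translations, orthogonal maps and the scaling $V\mapsto\ell^{-1}V(\cdot/\ell)$.

(N3) There is $A\geq1$ such that $\limsup_{h\downarrow0}\|W_h\|\leq A(\|W\|+\|m\|)$ for all clouds \eqref{cloud}.

\noindent For a vector field we put $\|b\|:=\|\,|b|\,\|$.
\end{definition}

Recall the largest scaling-invariant Morrey norm, $\|V\|_{M_1}:=\sup_{x,r}r^{1-d}\langle V\one_{B_r(x)}\rangle$.

\begin{proposition}
\label{prop_norms}
The weak Kato norm and the $M_1$ norm are critical norms.
\end{proposition}

Suppose that $b$ is bounded outside every neighbourhood of the origin. For $x\neq0$ equation \eqref{sde} has a unique solution up to the limit $\zeta$ of the exit times from the sets $\{|y|>1/k\}$. We say that a Feller semigroup $T^t$ \emph{extends the diffusion with drift $b$} if
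$$
T^tf(x)\geq\E_x[f(X_t);\,t<\zeta]\quad\text{for all }x\neq0,\ t>0,\ 0\leq f\in C_\infty .
$$
This is a minimal requirement. It holds for every Feller process that solves \eqref{sde} away from the origin, whatever the process does at the origin.

\begin{theorem}[2nd Main Result]
\label{thm2}
Let $\|\cdot\|$ be a critical norm on $\R^d$, $d\geq3$. Consider the condition
\begin{equation}
\label{emb}
\text{there is $C<\infty$ such that }[V]\leq C\|V\|\text{ for all }V .
\end{equation}

{\rm(\textit{i})} If \eqref{emb} holds, then there is $\varepsilon>0$ such that every $b\in[L^1]^d$ with $\|b\|\leq\varepsilon$ generates a Feller semigroup, and the corresponding process is a weak solution of \eqref{sde} for every initial point.

\smallskip

{\rm(\textit{ii})} If \eqref{emb} fails, then for every $\varepsilon>0$ there is $b\in[L^1]^d$ with $\|b\|\leq\varepsilon$, compactly supported and bounded outside every neighbourhood of the origin, such that \eqref{sde} with $x=0$ has no weak solution on any time interval.

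\smallskip

{\rm(\textit{iii})} If \eqref{emb} fails and $d\geq4$, then for every $\varepsilon>0$ there is $b\in[L^1]^d$ with $\|b\|\leq\varepsilon$, compactly supported and bounded outside every neighbourhood of the origin, such that no Feller semigroup extends the diffusion with drift $b$.

\smallskip

{\rm(\textit{iv})} For the $M_1$ norm the conclusions of {\rm(\textit{ii})} and {\rm(\textit{iii})} hold in every dimension $d\geq3$.
\end{theorem}

\begin{corollary}
Among the spaces of drifts defined by critical norms there is a largest one in which all small integrable drifts admit weak solutions from every point. It is the weak Kato space. For $d\geq4$ it is also the largest one in which they generate Feller semigroups.
\end{corollary}

\begin{remarks}
1.~By Lemmas \ref{lem_p} and \ref{lem_test} below, $[V]$ is comparable to
$$
\mathcal N(V):=\|V^{\frac12}\cR V^{\frac12}\|_{2\to2},
$$
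the norm of the $(d-1)$-dimensional Riesz transform on $L^2(Vdx)$. Measures for which this norm is finite have a geometric description \cite{DT}. For Ahlfors regular measures the condition is uniform rectifiability \cite{NTV2}. We do not use these results.

2.~We have $\mathcal N(V)\leq\|V^{1/2}(-\Delta)^{-1/4}\|_{2\to2}^2$. So the weak Kato space contains the (homogeneous) weakly form-bounded class, and hence the scale-invariant versions of all the classes listed in the introduction. The inclusion is strict. Indeed, after the Fourier transform in $x_2,\dots,x_d$ the kernel of $\cR$ is bounded by $1$, so $\mathcal N(\phi(x_1))\leq\|\phi\|_{L^1(\R)}$. On the other hand, testing with logarithmic cut-off functions shows that $\phi(x_1)$ is not weakly form-bounded if $\phi(t)=|t|^{-1}|\log|t||^{-3/2}$ near $t=0$.

3.~Property (N3) is used in an essential way, and we make no claim about norms that lack it. The norms of $L^d$ and of $M_q$, $q>1$, do not have it, but they satisfy \eqref{emb} by the previous remark.

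4.~We do not know whether (\textit{iii}) holds for every critical norm when $d=3$. The restriction comes from the factor $d-3$ in the proof of Lemma \ref{lem_seed}. Nor do we determine the best $\varepsilon$ in (\textit{i}).
\end{remarks}

\section{Proof of Theorem \ref{thm1}}

(\textit{i}) Put $n=dN$. Applying \eqref{fbd} in each variable $x_i$ and summing, we see that $b\in\mathcal D_N(V)$ satisfies \eqref{fbd} on $\R^n$ with constants $\delta$ and $Nc(\delta)$. Mollification preserves these constants, and by Girsanov's theorem the laws for the mollified drifts converge to the law for $b$. So we may assume that $b$ is smooth with bounded derivatives. In this part of the proof the constants depend only on $\delta$ and $c(\delta)$.

For $t>0$ the density $\rho$ of $X_t$ is smooth and solves $\partial_t\rho={\rm div}(\nabla\rho+b\rho)$. The classical Gaussian bounds justify the calculations below. Set
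$$
H:=\frac1n\langle\rho\log\rho\rangle,\qquad J:=\frac1n\Big\langle\frac{|\nabla\rho|^2}{\rho}\Big\rangle,\qquad m:=\Big(\frac1n\E_x|X_t-x|^2\Big)^{\frac12}.
$$
By Stam's inequality \cite{St} and the fact that Gaussians maximize entropy,
\begin{equation}
\label{stam}
J\geq2\pi e\,e^{2H},\qquad e^{-2H}\leq2\pi e\,m^2 .
\end{equation}
Taking $\varphi=\sqrt\rho$ in \eqref{fbd}, we get $\frac1n\langle|b|^2\rho\rangle\leq\frac\delta4J+c(\delta)$. Hence, with $\kappa:=\frac12(1-\frac{\sqrt\delta}2)>0$,
$$
H'=-J-\frac1n\langle b\cdot\nabla\rho\rangle\leq-\kappa J+C_1,\qquad m'\leq\Big(\frac1n\Big\langle\Big|\frac{\nabla\rho}\rho+b\Big|^2\rho\Big\rangle\Big)^{\frac12}\leq2\sqrt J+C_1 .
$$
Put $\tilde H:=H-C_1t$. By \eqref{stam}, $(e^{-2\tilde H})'\geq4\pi e\kappa$, and so
$$
g(t):=-\tilde H(t)-\tfrac12\log(4\pi e\kappa t)\geq0,\qquad\kappa J\leq g'+\frac1{2t}.
$$
We use $2\sqrt{J(s)}\leq\sqrt sJ(s)+1/\sqrt s$ and integrate by parts, taking into account that $g\geq0$ and $m(0)=0$. This gives $m(t)\leq C\sqrt t\,(1+g(t))$ for $t\leq1$. The second inequality in \eqref{stam} gives $m(t)\geq c\sqrt t\,e^{g(t)}$. Therefore $g\leq C$ and $m(t)^2\leq Ct$.

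\medskip

(\textit{ii}) Fix $t,L>0$. Choose $v\in\R^d$ so large that $|\sqrt2B_t-tv|\geq L$ with probability at least $0.9$. Since $V\notin\mathbf F_4$, there is $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$ and
$$
\langle V^2\varphi^2\rangle>4\|\nabla\varphi\|_2^2+2|v|^2 .
$$
Replacing $V$ by a truncation, we may assume that $V$ is bounded. Let $p_0$ be the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. Put $p:=(1-\epsilon)\varphi^2+\epsilon p_0$ and $\beta:=-\nabla\log p$. The drift $\beta$ is bounded and smooth, and $p$ is stationary for it. By the convexity of Fisher information, $\langle|\beta|^2p\rangle\leq4\|\nabla\varphi\|_2^2+\epsilon$. So for small $\epsilon>0$ the bounded function $F:=V^2-|\beta|^2$ satisfies $\langle Fp\rangle>2|v|^2$.

Let $N=2k$, and define
$$
b_*(x):=\big(\beta(x_1),\dots,\beta(x_k),v,\dots,v\big),\qquad S:=\Big\{x:\ \sum_{i\leq k}F(x_i)\geq k|v|^2\Big\},\qquad b:=b_*\one_S .
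$$
Then $b\in\mathcal D_N(V)$. Let $\Pp^*$ and $\Pp$ be the laws on $[0,t]$ of the diffusions with drifts $b_*$ and $b$ and initial density $p^{\otimes N}$. Under $\Pp^*$, at each time the first $k$ particles are independent with density $p$. By Hoeffding's inequality, $\Pp^*(X_s\notin S)\leq e^{-c_1k}$ with $c_1>0$ independent of $k$ and $s$. By Girsanov's theorem, the relative entropy of $\Pp^*$ with respect to $\Pp$ is
$$
\frac14\E^*\int_0^t\big(|b_*|^2\one_{S^c}\big)(X_s)ds\leq\frac{kt}4\big(\|\beta\|_\infty^2+|v|^2\big)e^{-c_1k}\longrightarrow0\quad(k\to\infty).
$$
By Pinsker's inequality, $\Pp^*-\Pp\to0$ in total variation.

Under $\Pp^*$ the displacements of the last $k$ particles are independent copies of $\sqrt2B_t-tv$. So, with probability tending to $1$, at least $2k/3=N/3$ of them have length at least $L$. The same is then true under $\Pp$. Conditioning on $X_0$, we find the required initial point. \hfill\qed

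\section{Proof of Theorem \ref{thm2}}

Assertion (\textit{i}) follows from Theorem \ref{thmA}. We prove (\textit{ii})--(\textit{iv}).

\subsection{Stationary densities}

\begin{lemma}
\label{lem_rho}
Let $b\in[L_c^\infty]^d$.

{\rm(\textit{i})} The equation
\begin{equation}
\label{rho}
\rho=1+\cR\cdot(b\rho)
\end{equation}
has a unique bounded solution $\rho_b$. It is continuous, tends to $1$ at infinity, and $\inf\rho_b>0$.

{\rm(\textit{ii})} Let $0\leq f\in L^\infty$, and let $b$ and $f$ vanish outside $B_1$. Then $w(x):=\E_x\int_0^\infty f(X_t)dt$ belongs to $C_\infty$ and is harmonic outside $\bar B_1$. Its mean over $\partial B_1$ equals $c\langle f\rho_b\rangle$.
\end{lemma}

\begin{proof}
(\textit{i}) The operator $\phi\mapsto\cR\cdot(b\phi)$ is compact from $L^\infty$ to $C_\infty$. Suppose that $\phi\in L^\infty$ and $\phi=a+\cR\cdot(b\phi)$ with a constant $a\geq0$. Then $\nabla\phi\in L^2$, $\phi-a\in L^{\frac{2d}{d-2}}$ and ${\rm div}(\nabla\phi+b\phi)=0$. We use the standard test function $\psi=\min(\phi_-,\epsilon)$. It gives
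$$
\|\nabla\psi\|_2\leq\epsilon\|b\one_{\{-\epsilon<\phi<0\}}\|_2 .
$$
By Sobolev's inequality, the measure of $\{\phi\leq-\epsilon\}$ tends to $0$ as $\epsilon\downarrow0$. Thus $\phi\geq0$.

For $a=0$ this applies to $\pm\phi$, so $\phi=0$. By the Fredholm alternative, \eqref{rho} has a unique solution, and we have shown that it is non-negative. It is strictly positive by the Harnack inequality for divergence-form equations with bounded coefficients \cite[Theorem 8.20]{GT}.

(\textit{ii}) Consider the equation $\theta+b\cdot\cR\theta=f$ in $L^2(B_1)$. The kernel of $\cR$ is weakly singular, so the $L^2$ solutions of this equation and of its homogeneous adjoint are bounded. The adjoint equation $\phi=\cR\cdot(b\phi)$ has only the trivial solution, hence $\theta$ exists. The function $w:=(-\Delta)^{-1}\theta$ lies in $C_\infty\cap W^{2,p}_{\loc}$ for all $p<\infty$ and solves $-\Delta w+b\cdot\nabla w=f$. The It\^o--Krylov formula, applied up to the exit times from large balls, gives the stated representation. By Newton's theorem the mean of $w$ over $\partial B_1$ is $c\langle\theta\rangle$. Finally,
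$\langle f\rho_b\rangle=\langle\theta,\rho_b-\cR\cdot(b\rho_b)\rangle=\langle\theta\rangle$.
\end{proof}

For $0\neq b\in[L_c^\infty]^d$ we define the flux and two amplification factors:
$$
\Phi(b):=\langle b\rho_b\rangle,\qquad\alpha(b):=\frac{\langle|b|\rho_b\rangle}{\langle|b|\rangle},\qquad\gamma(b):=\frac{|\Phi(b)|}{\langle|b|\rangle}\leq\alpha(b).
$$

\subsection{Two properties of the weak Kato norm}

Chebyshev's inequality shows that $[V]<\infty$ for $V\in L_c^\infty$. Taking for $f$ the normalized indicator of a small ball at distance $2r$ from $x$, we obtain
\begin{equation}
\label{growth}
\langle V\one_{B_r(x)}\rangle\leq C[V]r^{d-1}.
\end{equation}

\begin{lemma}
\label{lem_p}
Let $0\leq V\in L^1$, $1<p<\infty$ and $\lambda\geq0$. Then
$$
\|\nabla(\lambda-\Delta)^{-1}(hV)\|_{L^p(V)}\leq C_{d,p}[V]\,\|h\|_{L^p(V)} .
$$
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma we may assume that $V\in L_c^\infty$. Let $T$ be a component of the operator $h\mapsto\nabla(\lambda-\Delta)^{-1}(hV)$, and let $N_p$ be its norm on $L^p(V)$. Then $T$ is antisymmetric and $N_2<\infty$. Since
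$$
\nabla(\lambda-\Delta)^{-1}f=\cR\big(f-\lambda(\lambda-\Delta)^{-1}f\big),
$$
$T$ is of weak type $(1,1)$ with respect to $Vdx$, with constant $2[V]$. By the Marcinkiewicz theorem and duality, for $1<p<2$,
$$
N_{p'}=N_p\leq C_p[V]^{\frac2p-1}N_2^{2-\frac2p}.
$$
Interpolation between $\frac32$ and $3$ gives $N_2\leq C[V]^{1/3}N_2^{2/3}$. Hence $N_2\leq C[V]$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem_test}
Let $0\leq V\in L_c^\infty$, $V\neq0$. There is a measurable set $E$ such that $W:=V\one_E$ is non-zero and $\langle W|\cR W|^2\rangle\geq c[V]^2\langle W\rangle$.
\end{lemma}

\begin{proof}
Let $s>0$ be any number such that $s^2\langle W|\cR W|^2\rangle\leq\frac14\langle W\rangle$ for all $W=V\one_E$. It suffices to show that $[V]\leq C/s$.

Fix $0\leq f\in L^1$, $t>0$ and a unit vector $e$. Put $E:=\{e\cdot\cR f>t\}$ and $W:=V\one_E$. Let $\rho$ be the stationary density of the drift $sWe$, so that $\rho=1+s\,e\cdot\cR(W\rho)$. By antisymmetry, $\langle W\rho,\rho-1\rangle=0$. Hence $\langle W\rho^2\rangle=\langle W\rho\rangle$, which implies $\langle W\rho^2\rangle\leq\langle W\rangle$. Using antisymmetry again, we get
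$$
\langle W\rho\rangle=\langle W\rangle-s\langle W\rho,e\cdot\cR W\rangle\geq\tfrac12\langle W\rangle .
$$
Since $\rho\geq0$ everywhere,
$$
\tfrac12st\langle W\rangle\leq s\langle W\rho,e\cdot\cR f\rangle=\langle f,1-\rho\rangle\leq\|f\|_1 .
$$
Given an arbitrary $f\in L^1$, we apply this to $f_\pm$, with $t=1/(2\sqrt d)$ and $e=\pm e_1,\dots,\pm e_d$. This gives $[V]\leq C/s$.
\end{proof}

\subsection{A drift with a fixed gain}

\begin{lemma}
\label{lem_seed}
There is $\eta=\eta(d)>0$ with the following properties. Let $0\leq V\in L_c^\infty$, $V\neq0$.

{\rm(\textit{i})} There is a drift $P$ with $|P|\leq V/[V]$, $\alpha(P)\geq1+\eta$ and $\gamma(P)\geq1/\sqrt2$.

{\rm(\textit{ii})} If $d\geq4$, there is a drift $P$ with $|P|\leq V/[V]$ and $\gamma(P)\geq1+\eta$.

{\rm(\textit{iii})} For every $d\geq3$ there are drifts $P\in[L_c^\infty]^d$ with $\gamma(P)>1$ and arbitrarily small $M_1$ norm.
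\end{lemma}

\begin{proof}
We may assume that $[V]=1$. Take $W$ from Lemma \ref{lem_test}, and put $F:=\cR W$ and $d\pi:=Wdx/\langle W\rangle$. In this proof $\|\cdot\|_p$ is the norm of $L^p(\pi)$. By antisymmetry and Lemmas \ref{lem_p} and \ref{lem_test},
$$
\int F\,d\pi=0,\qquad\|F\|_2\geq c,\qquad\|F\|_4\leq C .
$$
By H\"older's inequality, also $\|F\|_1\geq c$.

Let $P=sWv$, where $v$ is a vector field with $|v|\leq2$ and $s>0$ is small. Put $\rho:=\rho_P$. From \eqref{rho}, Lemma \ref{lem_p} and antisymmetry,
\begin{equation}
\label{basic}
\|\rho-1\|_2\leq Cs,\qquad\int\rho\,d\pi=1-s\int\rho\,v\cdot F\,d\pi .
\end{equation}

(\textit{i}) Choose a coordinate vector $e$ with $\|e\cdot F\|_1\geq c$, and a unit vector $e'\perp e$. Let $\sigma=1$ where $e\cdot F\geq0$ and $\sigma=-1$ elsewhere. Take $v=(e'-\sigma e)/\sqrt2$, so that $|v|=1$. By \eqref{basic},
$$
\alpha(P)=\int\rho\,d\pi\geq1+\frac s{\sqrt2}\|e\cdot F\|_1-Cs^2,\qquad\gamma(P)\geq\frac{e'\cdot\Phi(P)}{\langle|P|\rangle}=\frac{\alpha(P)}{\sqrt2}.
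$$
It remains to fix a small $s=s(d)$.

(\textit{ii}) For a unit vector $e$ write $F=F_ee+F_\perp$ with $F_\perp\perp e$. Take
$$
v=e+\tau,\qquad\tau:=-sF_\perp\one_{\{s|F|\leq1\}} .
$$
We have $\rho-1-sF_e=s\cR\cdot\big(W(\tau\rho+(\rho-1)e)\big)$. Hence $\|\rho-1-sF_e\|_2\leq Cs^2$, and
$$
\int\rho F_e\,d\pi=\int(\rho-1)F_e\,d\pi=s\|F_e\|_2^2+O(s^2).
$$
Next, $\int|\rho-1||\tau\cdot F|d\pi\leq s\|\rho-1\|_2\|F\|_4^2$ and $s\int_{\{s|F|>1\}}|F|^2d\pi\leq s^2\|F\|_3^3$. Therefore
$$
\int\rho\,\tau\cdot F\,d\pi=-s\|F_\perp\|_2^2+O(s^2).
$$
We substitute these in \eqref{basic} and use $\int|v|d\pi\leq1+\frac{s^2}2\|F_\perp\|_2^2$. The result is
\begin{equation}
\label{gain}
\gamma(P)\geq\frac{\int\rho\,d\pi}{\int|v|\,d\pi}\geq1+s^2\Big(\frac12\|F_\perp\|_2^2-\|F_e\|_2^2\Big)-Cs^3 .
\end{equation}
Some coordinate vector $e$ satisfies $\|F_e\|_2^2\leq\|F\|_2^2/d$. For this $e$ the expression in parentheses is at least $\frac{d-3}{2d}\|F\|_2^2$. Now fix a small $s=s(d)$.

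(\textit{iii}) Inequality \eqref{gain} holds for every non-zero $W\in L_c^\infty$ with $[W]\leq1$. So it suffices to find one $W$ for which the expression in parentheses is positive, and this property does not change when $W$ is multiplied by a constant. Write $x=(x',x_d)$, take $e=e_d$, and let $W$ be the indicator of the cylinder $\{|x'|<1,\ |x_d|<L\}$, $L\geq1$.

The function $F_e$ is the difference of the Newton potentials of the two bases. So $|F_e|\leq C(1+L-|x_d|)^{2-d}$ in the cylinder, and $\langle WF_e^2\rangle\leq C$. On the other hand,
$$
-\langle W,x'\cdot F_\perp\rangle=\frac1{2|S^{d-1}|}\iint\frac{|x'-y'|^2}{|x-y|^d}W(x)W(y)\,dx\,dy\geq cL ,
$$
whence $\langle W|F_\perp|^2\rangle\geq cL$ by the Cauchy--Schwarz inequality. It remains to take $L$ large, and then $s$ small.
\end{proof}

\subsection{Imitating a drift by a cloud}

\begin{lemma}
\label{lem_cloud}
Let $a,P\in[L_c^\infty]^d$, with $a\neq0$ and $\Phi(P)\neq0$. There are drifts $b_h\in[L_c^\infty]^d$ such that, as $h\downarrow0$,

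{\rm(\textit{i})} $|b_h|\leq(1+o(1))W_h$, where $W_h$ is a cloud with grain $|P|$ and mean density $|a|/\gamma(P)$;

{\rm(\textit{ii})} $\rho_{b_h}\to\rho_a$ in $L^1_{\loc}$;

{\rm(\textit{iii})} $\langle|b_h|\rangle\to\langle|a|\rangle/\gamma(P)$, $\ \alpha(b_h)\to\alpha(a)\alpha(P)$ and $\ \gamma(b_h)\to\gamma(a)\gamma(P)$.
\end{lemma}

\begin{proof}
The constants in this proof depend on $a$ and $P$. For each cube $Q$, choose a unit vector $e_Q$ such that $\langle a\one_Q\rangle$ is a non-negative multiple of $e_Q$. Choose $O_Q$ with $O_Q\Phi(P)=|\Phi(P)|e_Q$, and define $\ell_Q$ by $\ell_Q^{d-1}|\Phi(P)|=\langle|a|\one_Q\rangle$. Put
$$
P_Q(x):=\frac1{\ell_Q}O_QP\Big(O_Q^{-1}\frac{x-x_Q}{\ell_Q}\Big),\qquad\rho_Q(x):=\rho_P\Big(O_Q^{-1}\frac{x-x_Q}{\ell_Q}\Big),
$$
with $P_Q:=0$ and $\rho_Q:=1$ if $\ell_Q=0$. Then $\rho_Q$ is the stationary density of $P_Q$, and $W_h:=\sum_Q|P_Q|$ is a cloud as in (\textit{i}). The support of $P_Q$ lies within distance $o(h)$ of $x_Q$.

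Define
$$
g_h:=\sum_Q\rho_a(x_Q)P_Q\rho_Q,\qquad\bar g_h:=\sum_Q\rho_a(x_Q)h^{-d}\langle|a|\one_Q\rangle\,e_Q\one_Q .
$$
These fields have the same integral over each cube, and $\langle|g_h|\one_Q\rangle\leq Ch^d$. The fields $\bar g_h$ are uniformly bounded and supported in a fixed ball. By the Lebesgue differentiation theorem they converge a.e. to $a\rho_a$. Hence $\cR\cdot\bar g_h\to\rho_a-1$ uniformly.

Let $x\in Q$. Then
$$
\cR\cdot(g_h\one_Q)(x)=\rho_a(x_Q)(\rho_Q(x)-1),\qquad\cR\cdot(\bar g_h\one_Q)(x)=O(h).
$$
For $Q'\neq Q$ we have
$$
\big|\cR\cdot\big((g_h-\bar g_h)\one_{Q'}\big)(x)\big|\leq Ch^{d+1}|x_Q-x_{Q'}|^{-d}.
$$
Indeed, if $|x_Q-x_{Q'}|\leq10\sqrt d\,h$, the contributions of $g_h$ and $\bar g_h$ are both $O(h)$, because $P_{Q'}$ is supported at distance at least $h/4$ from $x$. For the other cubes we use the equality of the integrals and the gradient bound on the kernel. The sum of these errors over $Q'$ is $O(h\log\frac1h)$. Since $\rho_a$ is uniformly continuous, we conclude that
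\begin{equation}
\label{factor}
\rho_h(x):=1+\cR\cdot g_h(x)=\rho_a(x_Q)\rho_Q(x)+o(1),\qquad x\in Q,
\end{equation}
uniformly in $x$ and $Q$.

The functions $\rho_a$ and $\rho_P$ are bounded below by a positive constant. So for small $h$ we can define $b_h:=g_h/\rho_h$. Then $\rho_{b_h}=\rho_h$ by the uniqueness in Lemma \ref{lem_rho}, and $b_h=(1+o(1))\sum_QP_Q$. This gives (\textit{i}) and the first limit in (\textit{iii}). Assertion (\textit{ii}) follows from \eqref{factor}, because $\rho_P$ is bounded, $\rho_P(\infty)=1$ and $\ell_Q/h\to0$. Finally,
$$
\Phi(b_h)=\langle\bar g_h\rangle\to\Phi(a),\qquad\langle|b_h|\rho_h\rangle=\frac{\alpha(P)}{\gamma(P)}\sum_Q\rho_a(x_Q)\langle|a|\one_Q\rangle\to\frac{\alpha(P)}{\gamma(P)}\langle|a|\rho_a\rangle,
$$
which gives the other two limits.
\end{proof}

\subsection{Proof of Proposition \ref{prop_norms}}

Properties (N1) and (N2) are clear for both norms.

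For $M_1$, a ball of radius $r\leq h/4$ meets at most one grain when $h$ is small. For any ball, $\langle W_h\one_{B_r(x)}\rangle\leq\langle m\one_{B_{r+\sqrt dh}(x)}\rangle$. Considering the cases $r\leq h/4$, $h/4<r\leq\sqrt h$ and $r>\sqrt h$, we obtain more than (N3):
\begin{equation}
\label{max}
\limsup_{h\downarrow0}\|W_h\|_{M_1}\leq\max\big(\|W\|_{M_1},\|m\|_{M_1}\big).
\end{equation}

For the weak Kato norm it suffices, by Lemmas \ref{lem_p} and \ref{lem_test}, to show that $\limsup_h\mathcal N(W_h)\leq\mathcal N(W)+\mathcal N(m)$. Let $f$ (scalar) and $g$ (vector-valued) be unit vectors in $L^2(W_h)$. Let $\bar f$ and $\bar g$ be equal on each cube to their $W_h$-averages over that cube. They have norms at most $1$ in $L^2(m)$.

Split $\langle gW_h,\cR(fW_h)\rangle$ according to pairs of cubes. The diagonal pairs contribute at most $\mathcal N(W)$. The rest differs from $\langle\bar gm,\cR(\bar fm)\rangle$ by $O(h\log\frac1h)$. Indeed, by Schur's test, the pairs at distance $O(h)$ contribute $O(h)$ to each of these two expressions. On the other pairs the kernel oscillates by at most $Ch|x_Q-x_{Q'}|^{-d}$, and Schur's test applies again because the masses of the cubes are $O(h^d)$. \hfill\qed

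\subsection{Iteration}

\begin{proposition}
\label{prop_iter}
Let $\varepsilon,M>0$.

{\rm(\textit{i})} Suppose that \eqref{emb} fails, or that $\|\cdot\|$ is the $M_1$ norm. Then there is a bounded drift $b$ vanishing outside $B_1$ with $\|b\|\leq\varepsilon$, $\langle|b|\rangle\leq1$ and $\langle|b|\rho_b\rangle\geq M$.

{\rm(\textit{ii})} Suppose that \eqref{emb} fails and $d\geq4$, or that $\|\cdot\|$ is the $M_1$ norm. Then there is a bounded drift $b$ vanishing outside $B_1$ with $\|b\|\leq\varepsilon$, $\langle|b|\rangle\leq1$ and $\langle\one_{B_1}\rho_b\rangle\geq M$.
\end{proposition}

\begin{proof}
1.~We first show that there are drifts $P$ with $\Phi(P)\neq0$, arbitrarily small $\|P\|$ and arbitrarily large $\alpha(P)$. Under the hypotheses of (\textit{ii}) we can also make $\gamma(P)$ arbitrarily large.

Suppose that \eqref{emb} fails. The weak Kato norm of a function is the supremum of the norms of its truncations. So there are $V\in L_c^\infty$ with $\|V\|/[V]$ arbitrarily small. By Lemma \ref{lem_seed}(\textit{i}) there are drifts $P_1$ of arbitrarily small norm with $\alpha(P_1)\geq1+\eta$ and $\gamma(P_1)\geq1/\sqrt2$.

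Define $P_{k+1}:=b_h$, where $b_h$ is given by Lemma \ref{lem_cloud} with $a=P_1$ and $P=P_k$. Taking $h$ small at each step and using (N3), we obtain by induction
$$
\alpha(P_k)>\Big(1+\frac\eta2\Big)^k,\qquad\gamma(P_k)>2^{-k},\qquad\|P_{k+1}\|\leq2A\big(\|P_k\|+2^k\|P_1\|\big).
$$
Thus $\|P_k\|\leq C_{k,A}\|P_1\|$. We choose $k$ first and $P_1$ afterwards, which is possible because $\eta$ does not depend on $P_1$. If $d\geq4$, we start from Lemma \ref{lem_seed}(\textit{ii}) and obtain $\gamma(P_k)>(1+\frac\eta2)^k$ as well.

For the $M_1$ norm we start from Lemma \ref{lem_seed}(\textit{iii}). The same construction, with \eqref{max} in place of (N3), gives
$$
\gamma(P_k)>\Big(\frac{1+\gamma(P_1)}2\Big)^k,\qquad\|P_k\|_{M_1}<2\|P_1\|_{M_1}.
$$

2.~To prove (\textit{i}), fix a non-zero divergence-free $a_0\in[C_c^\infty(B_{1/2})]^d$ with $\|a_0\|\leq1$ and $\langle|a_0|\rangle\leq1$. Put $\epsilon:=\min(\varepsilon,1)/(3A)$ and take $P$ from step 1 with $\|P\|\leq\epsilon$. Apply Lemma \ref{lem_cloud} with $a=\epsilon\gamma(P)a_0$, for which $\rho_a=1$. We get
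$$
\limsup_h\|b_h\|\leq2A\epsilon,\qquad\langle|b_h|\rangle\to\epsilon\langle|a_0|\rangle,\qquad\langle|b_h|\rho_{b_h}\rangle\to\epsilon\langle|a_0|\rangle\alpha(P).
$$
It remains to take $\alpha(P)$ large and $h$ small.

3.~To prove (\textit{ii}), fix $0\leq\psi\in C_c^\infty(B_{1/2})$ with $\langle\psi\rangle=M$, and put $a:=-\nabla\log(1+\psi)$. Then $\rho_a=1+\psi$. Take $P$ from step 1 such that $\|P\|$, $\|a\|/\gamma(P)$ and $\langle|a|\rangle/\gamma(P)$ are small. For small $h$ the drift $b_h$ of Lemma \ref{lem_cloud} has the required properties.
\end{proof}

We now pass from stationary densities to trajectories.

\begin{lemma}
\label{lem_pz}
Let $b$ and $f$ be as in Lemma \ref{lem_rho}{\rm(\textit{ii})}, $f\neq0$, and let $\tau$ be the exit time from $B_2$. There is a non-empty open set of points $x\in B_2$ for which
$$
\Pp_x\Big(\int_0^\tau f(X_t)dt\geq c\langle f\rho_b\rangle\Big)\geq\frac1{32}.
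$$
\end{lemma}

\begin{proof}
Put $Z:=\int_0^\tau f(X_t)dt$. The function $u(x):=\E_xZ=w(x)-\E_xw(X_\tau)$ is continuous in $B_2$. By the maximum principle, $w$ attains its supremum in $\bar B_1$, and $w\leq2^{2-d}\sup w$ on $\partial B_2$. Hence
$$
u^*:=\sup u\geq\tfrac12\sup w\geq c\langle f\rho_b\rangle .
$$
By the Markov property, $\E_xZ^2\leq2(u^*)^2$. On the open set $\{u>u^*/2\}$ the Paley--Zygmund inequality gives $\Pp_x(Z\geq u^*/4)\geq\frac1{32}$.
\end{proof}

\subsection{A drift with no weak solution}

We prove (\textit{ii}) and the corresponding part of (\textit{iv}).

1.~Given $\varepsilon,M>0$, apply Proposition \ref{prop_iter}(\textit{i}) and Lemma \ref{lem_pz} with $f=|b|$, and then translate. We obtain a bounded drift $b$ vanishing outside $B_3$, with $\|b\|\leq\varepsilon$ and $\langle|b|\rangle\leq1$, and a number $s\in\,]0,1]$ with the following property. From every point of $\partial B_s$, with probability at least $\frac1{32}$, the integral $\int|b(X_t)|dt$ reaches $M$ before the exit from $B_4$.

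Since $b$ is bounded and $d\geq3$, the function $(\Delta-b\cdot\nabla)|x|^{-1/2}$ is bounded above in $B_4\setminus\{0\}$. By It\^o's formula, the probability of hitting $\bar B_{s'}$ before leaving $B_4$ is $O(\sqrt{s'})$, uniformly over the initial points in $\partial B_s$. Fix $s'<s$ such that this probability is at most $\frac1{64}$, and redefine $b$ to be zero in $\bar B_{s'}$. Then, from every point of $\partial B_s$, with probability at least $\frac1{64}$, the integral reaches $M$ before the exit from the annulus $\{s'<|x|<4\}$.

\smallskip

2.~Put $r_1:=1$. Given $r_k$, let $b^{(k)}$, $s_k$ and $s_k'$ be produced by step 1 with $\varepsilon2^{-k}$ in place of $\varepsilon$ and $M=1/r_k$. Put $r_{k+1}:=r_ks_k'/4$ and
$$
b:=\sum_kr_k^{-1}b^{(k)}(\cdot/r_k).
$$
The summands live on the disjoint annuli $\mathcal A_k:=\{r_ks_k'<|x|<4r_k\}$. By (N1) and (N2), $\|b\|\leq\varepsilon$, and $\langle|b|\rangle\leq\sum_kr_k^{d-1}<\infty$. By scaling, from every point of $\partial B_{r_ks_k}$, with probability at least $\frac1{64}$, the integral $\int|b(X_t)|dt$ reaches $1$ before the exit from $\mathcal A_k$.

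\smallskip

3.~Suppose that $X$ is a weak solution on $[0,T]$ with $X_0=0$. Let $\tau_k$ be the minimum of $T$ and the exit time from $B_{4r_k}$. The process has non-zero quadratic variation on every interval, so it leaves the origin immediately, and $\tau_k\to0$ a.s.

If $\tau_k<T$, the process hits $\partial B_{r_ks_k}$ before $\tau_k$. The drift is bounded in $\mathcal A_k$. So from that hitting time until the exit from $\mathcal A_k$ (or until time $T$), the conditional law of $X$ is that of the diffusion in step 2. Therefore
$$
\Pp\Big(\tau_k=T\ \text{ or }\ \int_0^{\tau_k}|b(X_t)|dt\geq1\Big)\geq\frac1{64}\quad\text{for all }k .
$$
This contradicts $\tau_k\to0$ and $\int_0^T|b(X_t)|dt<\infty$ a.s. \hfill\qed

\subsection{A drift with no Feller semigroup}

We prove (\textit{iii}) and the rest of (\textit{iv}). Put $z_k:=4^{-k}e_1$ and $r_k:=10^{-3}8^{-k}$, $k\geq1$. The balls $B_{2r_k}(z_k)$ are disjoint and do not contain the origin.

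Apply Proposition \ref{prop_iter}(\textit{ii}) with $M$ a large multiple of $r_k^{-2}$, then Lemma \ref{lem_pz} with $f=\one_{B_1}$, and rescale. We obtain a bounded drift $b_k$ vanishing outside $B_{r_k}(z_k)$, with $\|b_k\|\leq\varepsilon2^{-k}$ and $\langle|b_k|\rangle\leq r_k^{d-1}$, and a point $x_k$ from which the diffusion stays in $B_{2r_k}(z_k)$ up to time $1$ with probability at least $\frac1{32}$. Put $b:=\sum_kb_k$.

Let $y=-te_1$, $0<t<1$. Brownian motion started at $y$ never hits the origin. It hits $\bigcup_kB_{r_k}(z_k)$ with probability at most $\sum_k(r_k/|z_k|)^{d-2}\leq10^{-3}$. Until it does, it coincides with the diffusion with drift $b$.

Choose a compact set $K\not\ni0$ such that $y+\sqrt2B_1\in K$ with probability at least $0.99$ for all these $y$. Take continuous compactly supported $f,\tilde f\geq0$ such that $f+\tilde f\leq1$, $f=1$ near the origin and $\tilde f=1$ on $K$. If a Feller semigroup $T^t$ extends the diffusion, then $T^1f$ and $T^1\tilde f$ are continuous, and so
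$$
T^1f(0)=\lim_kT^1f(x_k)\geq\frac1{32},\qquad T^1\tilde f(0)=\lim_{t\downarrow0}T^1\tilde f(-te_1)\geq0.989 .
$$
Thus $T^1(f+\tilde f)(0)>1$, which is impossible for a contraction. \hfill\qed

\appendix

\section{Drifts with small weak Kato norm}

The argument follows the scheme of \cite{K1,K2}, with Lemma \ref{lem_p} replacing the bounds on fractional integrals used there. Mollification does not increase the weak Kato norm, so the approximations in the next theorem exist.

\begin{theorem}
\label{thmA}
There is $\delta_d>0$ with the following property. Let $b\in[L^1]^d$ and $[b]\leq\delta_d$. Let $b_n$ be bounded smooth drifts with $[b_n]\leq\delta_d$ and $b_n\to b$ in $L^1$. Put $\Lambda_n:=-\Delta+b_n\cdot\nabla$.

{\rm(\textit{i})} The semigroups $e^{-t\Lambda_n}$ converge strongly in $C_\infty$, locally uniformly in $t\geq0$, to a Feller semigroup. The limit does not depend on the choice of $b_n$.

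{\rm(\textit{ii})} For every initial point the corresponding process is a weak solution of \eqref{sde}. If $0\leq V\in L^1$, $[V]\leq2\delta_d$ and $\lambda>0$, then
\begin{equation}
\label{kr}
\E_x\int_0^\infty e^{-\lambda t}(|h|V)(X_t)dt\leq C\lambda^{-\frac1{2d}}\|h\|_{L^d(V)} .
\end{equation}
\end{theorem}

\begin{proof}
1.~Put $G_\lambda:=(\lambda-\Delta)^{-1}$. Let $V\in L^1\cap L^\infty$, $|b_n|\leq V$ and $[V]\leq3\delta_d$. We fix $\delta_d\leq1$ so that the constant $C_{d,p}[V]$ in Lemma \ref{lem_p} is at most $\frac12$ for $p=d$ and $p=2d$.

The kernel of $G_\lambda$ is at most $C|x|^{2-d}e^{-\sqrt\lambda|x|/2}$. By H\"older's inequality and \eqref{growth}, summed over dyadic annuli,
\begin{equation}
\label{pot}
\|G_\lambda(hV)\|_\infty\leq C\lambda^{-\frac1{2d}}\|h\|_{L^d(V)} .
\end{equation}
For bounded $f$ and $h$, the function $u=(\lambda+\Lambda_n)^{-1}(f+hV)$ has a bounded gradient and satisfies $u=G_\lambda(f+hV-b_n\cdot\nabla u)$. By Lemma \ref{lem_p},
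\begin{equation}
\label{grad}
\|\nabla u\|_{L^p(V)}\leq2\|\nabla G_\lambda f\|_{L^p(V)}+\|h\|_{L^p(V)},\qquad p=d,\ 2d .
\end{equation}
For $f=0$, estimates \eqref{pot} and \eqref{grad} give $\|u\|_\infty\leq C\lambda^{-1/(2d)}\|h\|_{L^d(V)}$.

Now let $V$ be as in (\textit{ii}). Applying this to the weight $\min(V,k)+|b_n|$ and letting $k\to\infty$, we obtain \eqref{kr} for the laws $\Pp_x^n$ of the diffusions with drifts $b_n$.

\smallskip

2.~Let $f\in C_c^\infty$, $u_n:=(\lambda+\Lambda_n)^{-1}f$ and $V:=|b_n|+|b_m|$. Then
$$
(\lambda+\Lambda_n)(u_n-u_m)=(b_m-b_n)\cdot\nabla u_m=:hV,
$$
and
$$
\|h\|_{L^d(V)}^d\leq\langle|b_n-b_m||\nabla u_m|^d\rangle\leq\|b_n-b_m\|_1^{\frac12}\|\nabla u_m\|_{L^{2d}(V)}^d .
$$
The last factor is bounded by \eqref{grad}. Hence $u_n$ converges in $C_\infty$. Next, by \eqref{kr} for $\Pp^n_x$,
$$
\lambda u_n-f=(\lambda+\Lambda_n)^{-1}(\Delta f-b_n\cdot\nabla f)\to0\quad(\lambda\to\infty)
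$$
in $C_\infty$, uniformly in $n$. For contraction semigroups these two facts are the hypotheses of the Trotter approximation theorem \cite[Ch.\,IX, \S2]{Ka}, in the form used in \cite[Sect.\,4]{KS3}. It yields the convergence in (\textit{i}). Interlacing two approximating sequences shows that they have the same limit.

\smallskip

3.~Taking $\lambda=1/t$ in \eqref{kr}, we get $\sup_{x,n}\E_x^n\int_0^t|b_n(X_s)|ds\leq C_1t^{1/(2d)}$. By the Markov property the $k$-th moment of this integral is at most $k!(C_1t^{1/(2d)})^k$. Hence $\E^n_x|X_{s+t}-X_s|^{4d}\leq C_2t^2$ for $t\leq1$, and the laws $\Pp_x^n$ are tight. By (\textit{i}) they converge to the law $\Pp_x$ of the Feller process.

Take for $V$ in \eqref{kr} a small multiple of the indicator of a ball. We see that the measures $\int_0^\infty e^{-\lambda t}\Pp_x^n(X_t\in\cdot)dt$ have densities that are bounded in $L^{d/(d-1)}_{\loc}$. These densities converge weakly in that space. Hence \eqref{kr} passes to $\Pp_x$ when $hV\in L_c^\infty$, and then in general by monotone convergence.

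In particular, with $V=|b_n|+|b_m|$ and $V=|b|+|b_m|$, respectively,
$$
\E_x^n\int_0^T|b_n-b_m|(X_t)dt\leq C_T\|b_n-b_m\|_1^{\frac1d},\qquad\E_x\int_0^T|b-b_m|(X_t)dt\leq C_T\|b-b_m\|_1^{\frac1d}.
$$
In the martingale problem for $\Pp_x^n$ we replace $b_n$ by the continuous drift $b_m$, let $n\to\infty$, and then let $m\to\infty$. Thus $\Pp_x$ solves the martingale problem for $b$, and $\E_x\int_0^T|b(X_t)|dt<\infty$. By L\'evy's theorem it is a weak solution of \eqref{sde}.
\end{proof}

\end{document}
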